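\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Efficiency of Quasi-likelihood for Spatial Point Processes\\ among All Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-likelihood score of Guan, Jalilian and Waagepetersen is the best first-order estimating function for the intensity of a spatial point process. We ask whether an estimator of any other kind can do better. If only the intensity is modelled, the answer is no: the quasi-likelihood covariance is the local asymptotic minimax bound over all estimators. This holds for Cox, cluster, determinantal and other weakly dependent processes, with no restriction on the strength of clustering. For Brillinger mixing processes it remains true when all correlation functions are known up to errors of order $|W|^{-1/2}$, where $W$ is the observation window, and this order is sharp. We also construct an estimator that attains the bound with no parametric model for the pair correlation function, which may be translation invariant or driven by covariates. Finally, if translation invariance is imposed as an exact restriction, the relative efficiency of quasi-likelihood can be arbitrarily close to zero.
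\end{abstract}

\section{INTRODUCTION}

The association between a point pattern and spatial covariates is usually described by a regression model for the intensity function. The likelihood of a clustered process is rarely tractable, so the regression parameter is often estimated from the Poisson score (Waagepetersen, 2007; Guan and Loh, 2007). Mrkvi\v cka and Molchanov (2005) and Guan and Shen (2010) gained precision by using second-order properties. Guan, Jalilian and Waagepetersen (2015), henceforth GJW, then found the optimal member of the class of first-order estimating functions, which they called the quasi-likelihood score.

The optimality result of GJW compares only statistics that are linear in the point pattern. Their asymptotic theory also needs a correct parametric model for the pair correlation function, and a boundedness condition on the solution of a Fredholm equation. For the latter they point to a Neumann series, whose convergence condition for a Thomas process allows less than one offspring per parent on average. Later work has considered second-order estimating functions (Deng et al., 2017) and multivariate patterns (Chu et al., 2022), again within prescribed classes of estimating functions. The efficiency bounds that we know of rely on a tractable likelihood. Lin et al.\ (2024) obtain one for Poisson processes whose intensity has a nonparametric component, and leave the non-Poisson case open. Duverger and Rousseau (2026) and Davis and Kresin (2026) study efficiency for temporal Hawkes processes.

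In this paper we show that the quasi-likelihood score is the efficient score of the model in which only the intensity is specified. Thus no estimator, linear or not, improves on it in the local minimax sense. The result holds under the moment and mixing assumptions of GJW, and their boundedness condition becomes a lemma. We then give an estimator that is asymptotically normal for general pair correlation functions and attains the bound over a large nonparametric class of them. An example shows that the bound fails, by an arbitrarily large factor, in the smaller model where the pair correlation function must be translation invariant.

These findings have counterparts for other kinds of data. Chamberlain (1987) proved that optimal instruments are efficient for independent observations. For Markov chains, Wefelmeyer (1996) showed that quasi-likelihood matches the best estimator that ignores the variance model, and is beaten by estimators that use it. Those arguments perturb a single distribution or a transition kernel. A spatial point process has no such factorization, and the main work below is to perturb its whole law while keeping the intensity exactly in the regression model.

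After some background, we present the lower bound, the estimator and the example, in that order. Conditions and proofs are collected in the appendices.

\section{BACKGROUND}

For each $n$ we observe a simple point process $X$, with law $P_n$, on a bounded Borel set $W=W_n\subset\R^d$, where $|W_n|\to\infty$. All objects may depend on $n$, and the index is usually dropped. We put $t=|W|^{-1/2}$. Integrals and the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are over $W$, and $c,K$ denote positive constants that do not depend on $n$.

\subsection{Intensity, Pair Correlation and Cumulants}

Let $\lambda$ be the intensity function and $g$ the pair correlation function of $X$. Write
\[
N(f)=\sum_{u\in X}f(u),\qquad M(f)=N(f)-\int f\lambda .
\]
The product densities $m_k$ and the factorial cumulant densities $\gamma_k$ are related by
\begin{equation}\label{eq:mg}
m_k(u_1,\dots,u_k)=\sum_\pi\prod_{B\in\pi}\gamma_{|B|}(u_B),
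\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ (Daley and Vere-Jones, 2003, Chapter~5). In particular $\gamma_1=\lambda$ and $\gamma_2(u,v)=\lambda(u)\lambda(v)[g(u,v)-1]$. We measure such functions by
\[
\|\gamma\|_*=\operatorname*{ess\,sup}_{u_1}\int|\gamma(u_1,\dots,u_k)|\dd u_2\cdots\mathrm du_k ,
\]
which is the supremum norm when $k=1$. The covariance operator
\[
(Cf)(u)=\lambda(u)f(u)+\int\gamma_2(u,v)f(v)\dd v
\]
satisfies $\Cov[N(f_1),N(f_2)]=\int f_1\,Cf_2$.

\subsection{Quasi-likelihood}

The model is $\lambda(u;\beta)=\rho(z(u)\T\beta)$ with $\beta\in\R^p$. The true value is $\beta^*$, and $\lambda'$ is the gradient of $\lambda(\cdot;\beta)$ at $\beta^*$. First-order estimating functions have the form $M(f)$ for a vector of weights $f$. GJW showed that the optimal weights solve the Fredholm equation $C\phi=\lambda'$. The information and the standardized quasi-likelihood score are
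\[
S=\int\phi\,\lambda'{}\T=\Var M(\phi),\qquad \Delta_n=S^{-1/2}M(\phi).
\]
Under their conditions, the estimator of GJW satisfies
\begin{equation}\label{eq:lin}
S^{1/2}(\hat\beta-\beta^*)=\Delta_n+o_P(1).
\end{equation}

\subsection{Primer on Efficiency Bounds}

Laws $P_{n,h}$, $h\in\R^p$, with $P_{n,0}=P_n$, are locally asymptotically normal with central sequence $\Delta_n$ if, under $P_n$ and for every $h$,
\begin{equation}\label{eq:lan}
\log\frac{\mathrm dP_{n,h}}{\mathrm dP_n}=h\T\Delta_n-\tfrac12|h|^2+o_P(1),\qquad \Delta_n\to Z\sim N_p(0,I)\ \text{in law}.
\end{equation}
Here the derivative is that of the absolutely continuous part. Suppose that \eqref{eq:lan} holds and that $\kappa_n(h)\to\kappa h$ for a matrix $\kappa$. Let $\ell\ge0$ be a subconvex loss, meaning that its sublevel sets are closed, convex and symmetric. Then all statistics $U_n$ satisfy
\begin{equation}\label{eq:lam}
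\sup_{\mathcal H\subset\R^p\text{ finite}}\ \liminf_n\ \max_{h\in\mathcal H}\ \E_{n,h}\,\ell\big(U_n-\kappa_n(h)\big)\ge\E\,\ell(\kappa Z).
\end{equation}
Moreover, if $U_n-\kappa_n(h)$ has a limit law under $P_{n,h}$ that is free of $h$, this is the law of $\kappa Z$ plus an independent variable. These are the H\'ajek--Le Cam theorems (van der Vaart and Wellner, 1996, Theorems 3.11.5 and 3.11.2).

\section{AN EFFICIENCY BOUND FOR ALL ESTIMATORS}

Our conditions are stated in Appendix~A. Conditions A1--A4 ask for a regular regression model, integrable cumulants up to order four, and a covariance operator that is bounded below. In addition we need either strong mixing (M1) or Brillinger mixing (M2). Neither stationarity nor translation invariance is assumed.

\begin{theorem}\label{th:lb}
Assume A1--A4 and at least one of M1 and M2. Put $\beta_{n,h}=\beta^*+S^{-1/2}h$. There are laws $P_{n,h}$ of simple point processes on $W$, with $P_{n,0}=P_n$, such that for every $h\in\R^p$:
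\begin{enumerate}
\item[(i)] for large $n$, the intensity under $P_{n,h}$ is exactly $\lambda(\cdot;\beta_{n,h})$;
\item[(ii)] \eqref{eq:lan} holds, with $\Delta_n$ the standardized quasi-likelihood score;
\item[(iii)] $\sup_{\|b\|_\infty\le1}|\Var_{n,h}N(b)-\Var N(b)|=o(|W|)$.
\end{enumerate}
Under M2 the laws can be chosen so that their factorial cumulant densities also satisfy
\begin{enumerate}
\item[(iv)] $\|\gamma_k^{n,h}-\gamma_k\|_*=O(|W|^{-1/2})$ for every $k\ge2$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~B. By (iv), the alternatives again satisfy A1--A4 and M2, so they belong to the same model as the true process. The natural candidate for $P_{n,h}$ is the exponential tilt of $P_n$ by $h\T\Delta_n$. It need not exist, as for log Gaussian Cox processes, and its intensity is correct only to first order. We therefore replace the exponential by a suitable polynomial or bounded function, and then repair the intensity at a vanishing cost in total variation.

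\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{th:lb}, every estimator sequence $\check\beta$ and every subconvex loss $\ell$ satisfy
\[
\sup_{\mathcal H\text{ finite}}\ \liminf_n\ \max_{h\in\mathcal H}\ \E_{n,h}\,\ell\big(S^{1/2}(\check\beta-\beta_{n,h})\big)\ge\E\,\ell(Z).
\]
An estimator satisfying \eqref{eq:lin} has $S^{1/2}(\hat\beta-\beta_{n,h})\to Z$ in law under every $P_{n,h}$. It thus attains the bound for every bounded continuous subconvex $\ell$.
\end{corollary}

The first claim is \eqref{eq:lam} with $\kappa_n(h)=h$. The second follows from (ii) and Le Cam's third lemma.

\subsection{Processes Covered}

Condition A3 holds whenever $g-1$ is non-negative definite, and hence for all Cox and Poisson cluster processes. It also holds under the Neumann series condition of GJW. With either of these, their conditions C1, C2, C5 and N1--N3 (numbered as in the arXiv version) imply A1--A4 and M1.

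Conditions A2 and M2 are easy to check for the standard models.
\begin{itemize}
\item An inhomogeneous Neyman--Scott process with parent intensity $\kappa$, Poisson offspring and dispersal density $f$ has $\gamma_k=\kappa^{1-k}\int_{\R^d}\prod_i\lambda(u_i)f(u_i-x)\dd x$. Thus $\|\gamma_k\|_*\le\kappa^{1-k}\|\lambda\|_\infty^k$.
\item For a log Gaussian Cox process, $\gamma_k/\prod_i\lambda(u_i)$ is a sum over connected graphs of products of factors $g(u_i,u_j)-1$. It suffices that the Gaussian covariance is dominated by a bounded integrable function of $u-v$.
\item For a determinantal process, $\gamma_k$ is a signed sum of cyclic products of the kernel (cf.\ Biscio and Lavancier, 2016), so the same domination of the kernel suffices. Condition A3 holds if the kernel is Hermitian with operator norm bounded away from one.
\end{itemize}

\subsection{Relation to the Parametric Estimator}

GJW write the Fredholm equation as $(I+T_\theta)\phi=\lambda'/\lambda$, where $\theta$ collects $\beta$ and the parameter $\psi$ of $g$. Their condition C3 requires the solution and its parameter derivatives to be bounded near the true value $\theta^*$. Lemma L1 in Appendix~A shows that $(I+T_{\theta^*})^{-1}=C^{-1}\lambda$ is bounded on $L^\infty(W)$, uniformly in $n$. Suppose that $\psi\mapsto g(\cdot;\psi)-1$ is continuously differentiable as a map into $L^1(\R^d)$. Then $T_\theta$ is continuously differentiable in the $L^\infty$ operator norm, uniformly in $n$. Hence $(I+T_\theta)^{-1}$ and its derivative are bounded near $\theta^*$, and C3 holds on $W$ however strong the clustering is.

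\section{ESTIMATION WITHOUT A PAIR CORRELATION MODEL}

We now attain the bound without fitting $g$. The method is the generalized method of moments (Hansen, 1982), with a growing set of instruments as in Newey (1990) and a spatial covariance estimate as in Conley (1999). What is specific here is a choice of instruments that approximates $\phi$ for every $g$ in a large class.

Let $y(u)\in[-1,1]^q$ be a vector of covariates that includes $z(u)$. Start from the constant $1$ and the coordinates of $y$. Form all expressions obtainable by finitely many products and local averages
\[
f\mapsto |U|^{-1}\int_W1[\,\cdot-v\in U]f(v)\dd v,\qquad U\text{ a dyadic cube}.
\]
List these expressions as $f_1,f_2,\dots$, in an order that does not depend on $n$. All are bounded by one. Put $r=\lceil\log|W|\rceil$ and $F=(f_1,\dots,f_r)\T$.

Let $\tilde\beta$ be any estimator with $\tilde\beta-\beta^*=O_P(t)$, such as the one from the Poisson score. With $\tilde M(\mathrm du)=N(\mathrm du)-\lambda(u;\tilde\beta)\dd u$, define
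\begin{gather*}
\hat\Sigma=t^2\iint_{|u-v|\le r}F(u)F(v)\T\tilde M(\mathrm du)\tilde M(\mathrm dv),\qquad
\hat D=t^2\int F(u)\lambda'(u;\tilde\beta)\T\dd u,\\
\hat A=(\hat\Sigma+I/r)^{-1}\hat D,\qquad \hat J=\hat D\T\hat A,\\
\hat\beta=\tilde\beta+t^2\hat J^{-1}\hat A\T\tilde M(F),\qquad
\hat V=t^2\hat J^{-1}\hat A\T\hat\Sigma\hat A\hat J^{-1}.
\end{gather*}
The double integral includes the diagonal. The inverses exist with probability tending to one.

\begin{theorem}\label{th:ub}
Assume A1--A4 and at least one of M1 and M2.
\begin{enumerate}
\item[(a)] $\hat V^{-1/2}(\hat\beta-\beta^*)\to N_p(0,I)$ in law. Moreover $\hat V\le V_0+o_P(t^2)$ as matrices, where $V_0$ is the sandwich covariance of the Poisson score estimator.
\item[(b)] Suppose that $g(u,v)=G(u-v,y(u),y(v))$ for a fixed measurable function $G$ that is continuous in its last two arguments and has $\int_{\R^d}\sup_{y,y'}|G(s,y,y')-1|\dd s<\infty$. Then $\hat\beta$ satisfies \eqref{eq:lin}, so it attains the bound of Corollary~\ref{cor}, and $\hat V=S^{-1}+o_P(t^2)$.
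\end{enumerate}
\end{theorem}

The proof is in Appendix~C. Part (b) covers every translation invariant $g$ with $g-1$ integrable, with no smoothness or rate of decay. It also covers clustering that depends on covariates. If rescaled spatial coordinates are included in $y$, it covers clustering that changes slowly across the window.

\section{TRANSLATION INVARIANCE AS A RESTRICTION}

The alternatives in Theorem~\ref{th:lb} need not have a translation invariant pair correlation function, even if $P_n$ has one. This cannot be avoided.

Let $W$ be the union of the squares $W^1=(-n,0]\times(0,n]$ and $W^2=(0,n]\times(0,n]$, with intensity $e^{\beta_j}$ on $W^j$. The contrast $\vartheta=\beta_1-\beta_2$ has quasi-likelihood variance $v_n=(1,-1)S^{-1}(1,-1)\T$. Let $P_n$ be the law of a Mat\'ern cluster process with unit parent intensity, mean cluster size $\mu$ and cluster radius $\omega$. Then $\beta_1^*=\beta_2^*=\log\mu$, and all our conditions hold. Let $N_j$ be the number of points in $W^j$, and let $T_j$ be the number of ordered pairs of distinct points in $W^j$ at distance at most $2\omega$. Put
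\[
\check\vartheta=\log(T_1/N_1)-\log(T_2/N_2),
\]
with $\check\vartheta=0$ if a count vanishes.

\begin{theorem}\label{th:ex}
For every $\varepsilon>0$ there are $\mu$ and $\omega$ with the following property. Let $Q_n$ be laws with intensity $\lambda(\cdot;\beta_n)$, where $\beta_n\to\beta^*$, and with $\|\gamma_k^{Q_n}-\gamma_k\|_*\to0$ for $k=2,3,4$. Suppose that their pair correlation functions are within $o(t)$, in the norm $\|\cdot\|_*$, of translation invariant functions. Then, for every $a>0$,
\[
\limsup_n\ \E_{Q_n}\min\big\{(\check\vartheta-\vartheta_n)^2/v_n,\ a\big\}\le\varepsilon,
\]
where $\vartheta_n$ is the contrast of $\beta_n$.
\end{theorem}

The proof is in Appendix~D. The gain holds under local perturbations of $\beta$, so it is not a case of superefficiency. For any family satisfying (i) and (ii), the bound \eqref{eq:lam} for this loss tends to one as $a\to\infty$. Hence the family in Theorem~\ref{th:lb}(iv) cannot in general be given translation invariant pair correlation functions, and the order $O(|W|^{-1/2})$ in (iv) cannot be replaced by $o(|W|^{-1/2})$.

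\section{DISCUSSION}

Quasi-likelihood is attractive because it stays valid when the pair correlation function is misspecified. Theorems~\ref{th:lb} and~\ref{th:ex} show that it is fully efficient among procedures with this robustness, and that giving up the robustness can bring unbounded gains.

Some questions remain. We have not determined the efficiency bound when translation invariance is imposed exactly; the second-order estimating functions of Deng et al.\ (2017) are a natural starting point. Under M1 alone we control the alternatives only through (i)--(iii), and do not claim that they are mixing. Our conditions exclude long-range dependent and hyperuniform processes. Finally, the choice of $r$ in Section~4 is made for the asymptotic theory, and we have not studied it in finite samples.

\section*{REFERENCES}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
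\item Barbour, A. D. (1986) Asymptotic expansions based on smooth functions in the central limit theorem. \emph{Probab. Theory Related Fields}, 72, 289--303.
\item Biscio, C. A. N. and Lavancier, F. (2016) Brillinger mixing of determinantal point processes and statistical applications. \emph{Electron. J. Statist.}, 10, 582--607.
\item Chamberlain, G. (1987) Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics}, 34, 305--334.
\item Chu, T., Guan, Y., Waagepetersen, R. and Xu, G. (2022) Quasi-likelihood for multivariate spatial point processes with semiparametric intensity functions. \emph{Spatial Statistics}, 50, 100605.
\item Conley, T. G. (1999) GMM estimation with cross sectional dependence. \emph{J. Econometrics}, 92, 1--45.
\item Daley, D. J. and Vere-Jones, D. (2003) \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd edn. Springer.
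\item Davis, L. and Kresin, C. (2026) Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.
\item Deng, C., Guan, Y., Waagepetersen, R. and Zhang, J. (2017) Second-order quasi-likelihood for spatial point processes. \emph{Biometrics}, 73, 1311--1320.
\item Duverger, M. and Rousseau, J. (2026) The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.
\item Guan, Y., Jalilian, A. and Waagepetersen, R. (2015) Quasi-likelihood for spatial point processes. \emph{J. R. Statist. Soc. B}, 77, 677--697. arXiv:1303.0188.
\item Guan, Y. and Loh, J. M. (2007) A thinned block bootstrap variance estimation procedure for inhomogeneous spatial point patterns. \emph{J. Am. Statist. Ass.}, 102, 1377--1386.
\item Guan, Y. and Shen, Y. (2010) A weighted estimating equation approach for inhomogeneous spatial point processes. \emph{Biometrika}, 97, 867--880.
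\item Hansen, L. P. (1982) Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50, 1029--1054.
\item Lin, X., Park, B., Zahasky, C. and Kang, H. (2024) Semiparametric spatial point processes. arXiv:2410.04359.
\item Mrkvi\v cka, T. and Molchanov, I. (2005) Optimisation of linear unbiased intensity estimators for point processes. \emph{Ann. Inst. Statist. Math.}, 57, 71--81.
\item Newey, W. K. (1990) Efficient instrumental variables estimation of nonlinear models. \emph{Econometrica}, 58, 809--837.
\item Sj\"ostrand, J. (1995) Wiener type algebras of pseudodifferential operators. \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995}, \'Ecole Polytechnique.
\item van der Vaart, A. W. and Wellner, J. A. (1996) \emph{Weak Convergence and Empirical Processes}. Springer.
\item Volkonskii, V. A. and Rozanov, Yu. A. (1959) Some limit theorems for random functions I. \emph{Theory Probab. Appl.}, 4, 178--197.
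\item Waagepetersen, R. (2007) An estimating function approach to inference for inhomogeneous Neyman--Scott processes. \emph{Biometrics}, 63, 252--258.
\item Wefelmeyer, W. (1996) Quasi-likelihood models and optimal inference. \emph{Ann. Statist.}, 24, 405--422.
\end{list}
\normalsize

\section*{APPENDIX A. CONDITIONS AND LEMMAS}

The conditions are required for all large $n$. The true value $\beta^*$ may depend on $n$, provided that it converges.
\begin{enumerate}
\item[A1] $\lambda(u;\beta)=\rho(z(u)\T\beta)$, where $\rho>0$ is twice continuously differentiable and $z$ is bounded. We scale $z$ to take values in $[-1,1]^p$.
\item[A2] $\|(|\gamma_2(u,v)|-H(u-v))_+\|_*\to0$ for some fixed even integrable $H\ge0$, and $\|\gamma_3\|_*,\|\gamma_4\|_*\le K$.
\item[A3] $\Var N(f)\ge c\|f\|_2^2$ for all $f\in L^2(W)$.
\item[A4] $t^2\int\lambda'\lambda'{}\T\ge cI$.
\end{enumerate}
The two alternative dependence conditions are the following.
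\begin{enumerate}
\item[M1] $W\subset[-n,n]^d$ and $|W|\ge cn^d$. For some $\zeta>d$, the strong mixing coefficient between the restrictions of $X$ to any two subsets of $W$ at distance $s$ or more is at most $Kn^ds^{-\zeta}$.
\item[M2] $\limsup_n\|\gamma_k\|_*<\infty$ for every $k$.
\end{enumerate}
By A1--A3, $\lambda$ is bounded above and away from zero, $C$ is bounded on $L^\infty$, and the spectrum of $C$ on $L^2$ lies in some $[c,K]$. By A4 the same is true of the eigenvalues of $t^2S$. The ordinary cumulant measure $c_k$ of $N$ is a finite sum of the measures $\gamma_j$, $j\le k$, placed on diagonals. Hence
\begin{equation}\label{eq:cum}
|c_k|(\mathrm du\times W^{k-1})\le K_k\dd u
\end{equation}
for $k\le4$, and for every $k$ under M2. Below, the conditions used in each lemma are given in square brackets.

\step{L1} [A1--A3]. \emph{For large $n$, $\|C^{-1}b\|_\infty\le K\|b\|_\infty$ for all bounded $b$.}

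\begin{proof}
This is a form of Wiener's lemma, and we adapt the commutator argument of Sj\"ostrand (1995). Truncating $\gamma_2$ at $\pm H(u-v)$ changes $C$ by $o(1)$ in the operator norms of both $L^2$ and $L^\infty$. We may thus assume that $C=\lambda+\Gamma$, where the kernel of $\Gamma$ is dominated by $H(u-v)$.

Let $f=C^{-1}b\in L^2(W)$, extended by zero. Put $\chi_x(u)=(1-|u-x|/R)_+$ and $m=\sup_x\|\chi_xf\|_2<\infty$. The $L^2$ norm of $f$ over any ball of radius $R$ is at most $K_dm$, where $K_d$ depends only on $d$. The function $\chi_x(\cdot-s)-\chi_x$ is bounded by $\min(1,|s|/R)$ and supported on two such balls. Minkowski's inequality gives
\[
c\|\chi_xf\|_2\le\|\chi_xb\|_2+\|\Gamma(\chi_xf)-\chi_x\Gamma f\|_2
\le KR^{d/2}\|b\|_\infty+2K_dm\int_{\R^d} H(s)\min(1,|s|/R)\dd s .
\]
Fix $R$ so large that the last term is at most $cm/2$. Then $m\le K\|b\|_\infty$.

Now write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ keeps the part of the kernel with $|u-v|\le R'$ and $H(u-v)\le R'$. For a large fixed $R'$, the operator $\lambda^{-1}\Gamma_1$ has norm at most $1/2$ on $L^2$ and on $L^\infty$. By the Cauchy--Schwarz inequality, $\|\Gamma_0f\|_\infty\le Km$. The claim follows from
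$f=\sum_{j\ge0}(-\lambda^{-1}\Gamma_1)^j\lambda^{-1}(b-\Gamma_0f)$.
\end{proof}

\step{L2} [A1, A2, M1 or M2]. \emph{Let $Y=tM(b)$, where $t\|b\|_2\le K$ and $\|b\|_\infty\le(\log|W|)^K$. Along any subsequence with $\Var Y\to\sigma^2$, we have $Y\to N(0,\sigma^2)$ in law. Under M1, moreover, $\Cov[N(1_E),\Psi(Y)]\to0$ for all sets $E=E_n\subset W$ with $|E|\le1$ and every bounded continuous $\Psi$.}

\begin{proof}
Under M2, the cumulants of $Y$ of order three and higher tend to zero by \eqref{eq:cum}. Under M1 we use blocking, as do Guan and Loh (2007). Choose $0<\eta<a<1$ with $d(2-a)<\eta\zeta$. Take a periodic array of cubes of side $n^a$, separated by corridors of width $n^\eta$. By averaging over translations, the array can be placed so that the corridors cover measure $O(n^{\eta-a}|W|)$ of $W$ and $O(n^{\eta-a})$ of $E$. Dropping the corridors then changes $Y$ and $N(1_E)$ by $o(1)$ in mean square.

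Let $(\xi_j,N_j)$ be the contributions of the $m=O(n^{d(1-a)})$ cubes that meet $W$. If variables $U_j$ have modulus one, and each has mixing coefficient at most $\alpha$ with its predecessors, then $|\E\prod U_j-\prod\E U_j|\le16m\alpha$ (Volkonskii and Rozanov, 1959). Here $m\alpha=O(n^{d(2-a)-\eta\zeta})\to0$. So in computing characteristic functions we may treat the pairs $(\xi_j,N_j)$ as independent. By A2, $\sum\Var\xi_j=\Var Y+o(1)$. By \eqref{eq:cum}, $\sum\E\xi_j^4\le Km\,t^4n^{2ad}\|b\|_\infty^4\to0$. Lyapunov's theorem gives the normal limit.

Next, $\sum\E N_j\le K$ and $\sum\E N_j^2\le K$. Since $|\xi|\le\delta+\xi^2/\delta$ for every $\delta>0$,
\[
\sum_j\big|\Cov(e^{is\xi_j},e^{is'N_j})\big|\le|ss'|\sum_j\big(\E|\xi_j|N_j+\E|\xi_j|\,\E N_j\big)
\le K|ss'|\Big[\delta+\delta^{-1}\Big(\sum_j\E\xi_j^4\Big)^{1/2}\Big].
\]
The left side therefore tends to zero, and every joint limit law of $(Y,N(1_E))$ is a product law. As $N(1_E)$ is bounded in mean square, the last claim follows.
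\end{proof}

\section*{APPENDIX B. CONSTRUCTION OF THE LEAST FAVOURABLE LAWS}

By L1, $\phi$ is bounded, so $\Delta_n\to N_p(0,I)$ by L2. Fix $h\ne0$ and write $\sigma=|h|$ and $\lambda_h=\lambda(\cdot;\beta_{n,h})$. By A1 and L1,
\[
f_1:=C^{-1}(\lambda_h-\lambda)=h\T S^{-1/2}\phi+O(t^2)
\]
uniformly on $W$. Hence $\|f_1\|_\infty=O(t)$, and $M(f_1)-h\T\Delta_n\to0$ in mean square. Let $G\sim N(0,\sigma^2)$.

In each of the two cases below we first construct a law $Q$ whose density with respect to $P_n$ is $\exp(h\T\Delta_n-\sigma^2/2)+o_P(1)$. We then obtain $P_{n,h}$ by changing $Q$ by $o(1)$ in total variation. Such a change alters the density by $o(1)$ in $L^1(P_n)$, so (ii) will follow.

\subsection*{B.1 Brillinger Mixing}

\step{S1. Formal tilting.} For bounded $f$, define formal power series in $s$ by
\[
\gamma_k(u;s)=e^{s\sum_if(u_i)}\sum_{l\ge0}\frac1{l!}\int\gamma_{k+l}(u,v)\prod_{i=1}^l\big(e^{sf(v_i)}-1\big)\dd v
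=\sum_{j\ge0}\gamma_{k,j}[f](u)\,s^j .
\]
Each coefficient is a finite sum, and $\gamma_{k,j}[f]$ is homogeneous of degree $j$ in $f$. We have
\begin{equation}\label{eq:coef}
\gamma_{k,0}=\gamma_k,\qquad\gamma_{1,1}[f]=Cf,\qquad\|\gamma_{k,j}[f]\|_*\le K_{k,j}\|f\|_\infty^j .
\end{equation}
Relation \eqref{eq:mg} says that $\E\prod_{u\in X}(1+w(u))=\exp\sum_{l\ge1}\int\gamma_lw^{\otimes l}/l!$ as formal series. Replace $w$ by $e^{sf}-1+e^{sf}w$ and collect the terms of degree $k$ in $w$. With $Y=M(f)$ and $\Phi$ the sum of a bounded function $\varphi$ over $k$-tuples of distinct points of $X$, this gives the formal identity
\[
\E[\Phi e^{sY}]=\E[e^{sY}]\int\varphi(u)\sum_\pi\prod_{B\in\pi}\gamma_{|B|}(u_B;s)\dd u .
\]
Write the integral as $\sum_jR_js^j$. Comparing coefficients of $s^i$ gives $\E[\Phi Y^i]=\sum_{j\le i}R_j\,\frac{i!}{(i-j)!}\,\E Y^{i-j}$. Hence, for every polynomial $L$,
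\begin{equation}\label{eq:stein}
\E[\Phi L(Y)]=\sum_jR_j\,\E L^{(j)}(Y).
\end{equation}
This is a version of the cumulant expansion in Barbour (1986).

From now on we take $f=f_1+f_2$, where $f_2=-C^{-1}\gamma_{1,2}[f_1]$. By L1, $\|f_2\|_\infty=O(t^2)$. So $Y-h\T\Delta_n\to0$ in mean square, and by \eqref{eq:cum} all moments of $Y$ converge to those of $G$. Since $\gamma_{1,2}$ is a bounded quadratic map on $L^\infty$,
\begin{equation}\label{eq:int}
\gamma_{1,0}+\gamma_{1,1}[f]+\gamma_{1,2}[f]=\lambda_h+O(t^3)\quad\text{uniformly on }W.
\end{equation}

\step{S2. A polynomial density.} Fix an integer $m\ge2$ and put $J=2m+1$. We claim that for large $n$ there are polynomials $L=L_n>0$, with fixed degree and bounded coefficients, such that
\begin{equation}\label{eq:L}
\E L^{(j)}(Y)=1\quad(0\le j\le J),\qquad P_n\big(|L(Y)-e^{Y-\sigma^2/2}|>1/m\big)\le1/m .
\end{equation}
Let $\tau_\nu(x)=\sum_{i\le\nu}x^i/i!$ with $\nu$ even. For $|x|\le2\nu$, Taylor's theorem gives $\tau_\nu(x)\ge\min(1,e^x)\ge e^{-2\nu}$. For $|x|>2\nu$ the terms of $\tau_\nu$ at least double in modulus, so $\tau_\nu(x)\ge\frac12|x|^\nu/\nu!\ge2^{\nu-J-1}\nu^{-J}|x|^J$. Thus, for large $\nu$,
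\begin{equation}\label{eq:tau}
\tau_\nu(x)\ge e^{-3\nu}(1+|x|)^J\quad\text{for all }x.
\end{equation}
Put $L=e^{-\sigma^2/2}\tau_\nu+\varpi$, where the polynomial $\varpi$ has degree at most $J$ and solves
\[
\E\varpi^{(j)}(Y)=1-e^{-\sigma^2/2}\E\tau_{\nu-j}(Y),\qquad0\le j\le J.
\]
This system is triangular with diagonal entries $j!$, and its matrix converges as $n\to\infty$ and does not involve $\nu$. The right side converges to $e^{-\sigma^2/2}\sum_{2i>\nu-j}(\sigma^2/2)^i/i!$, which is $o(e^{-3\nu})$ as $\nu\to\infty$. The limiting coefficients of $\varpi$ are therefore $o(e^{-3\nu})$. Choose $\nu$ large and then $n$ large. Then $L>0$ by \eqref{eq:tau}, and \eqref{eq:L} holds because $Y$ is tight.

\step{S3. Cumulants under the tilt.} Let $Q$ have density $L(Y)$ with respect to $P_n$, and put $\tilde\gamma_k=\sum_{j\le J}\gamma_{k,j}[f]$. Call $\prod_{B\in\pi}\gamma_{|B|,j_B}[f](u_B)$ a monomial of weight $j=\sum_Bj_B$. In the norm $\|\cdot\|_*$, each block that does not contain the index $1$ costs a factor $|W|=t^{-2}$. So by \eqref{eq:coef} a monomial in $k$ variables has norm $O(t^{j-2(k-1)})$.

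By \eqref{eq:stein} and \eqref{eq:L}, the $k$th product density of $Q$ equals $\sum_\pi\prod_B\tilde\gamma_{|B|}(u_B)$ plus a finite combination, with bounded coefficients, of monomials of weight greater than $J$. Inverting \eqref{eq:mg} expresses cumulant densities as sums of products of product densities over disjoint blocks. Hence $\gamma_k^Q-\tilde\gamma_k$ is also such a combination, and
\[
\|\gamma_k^Q-\tilde\gamma_k\|_*=O(t^{J+3-2k})=O(t^4),\qquad k\le m.
\]
Together with \eqref{eq:coef} and \eqref{eq:int}, this gives, for all $n$ beyond some $n_m$,
\begin{equation}\label{eq:close}
\|\lambda^Q-\lambda_h\|_\infty\le t^{5/2},\qquad\|\gamma_k^Q-\gamma_k\|_*\le K_kt\quad(2\le k\le m).
\end{equation}
The constants $K_k$ do not depend on $m$, because $f$ does not. Let $m=m_n\to\infty$ so slowly that \eqref{eq:L} and \eqref{eq:close} hold.

\step{S4. Repair of the intensity.} Draw a pattern from $Q$. Retain its points independently with probability $\min(1,\lambda_h/\lambda^Q)$, and add an independent Poisson process of intensity $(\lambda_h-\lambda^Q)_+$. Let $P_{n,h}$ be the resulting law. Its intensity is $\lambda_h$. The expected number of points deleted or added is at most $t^{5/2}|W|\to0$, so the change in total variation tends to zero. For $k\ge2$, the operation multiplies $\gamma_k^Q$ by $k$ retention probabilities, each $1-O(t^{5/2})$. This proves (i), (ii) and (iv). Finally, (i) and (iv) imply (iii). \qed

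\subsection*{B.2 Strong Mixing}

\step{S5. A bounded density.} Now let $Y=M(f_1)$, and let $Y_a$ be $Y$ truncated to $[-a,a]$. Let $Q$ have density $L=e^{Y_a}/\E e^{Y_a}$, and put $\delta=\lambda^Q-\lambda_h$. For fixed $a$, $\delta$ is bounded. For $\|b\|_\infty\le1$ and $V=tM(b)$,
\[
t\int b\delta=\E[LV]-\Cov(V,Y),\qquad
\Var_QV-\Var V=\E[LV^2]-(\E[LV])^2-\E V^2 .
\]
For any sequence of such $b$, L2 shows that along subsequences $(Y,V)$ converges to a Gaussian pair with first component $G$. The expectations above also converge, since fourth moments are bounded by \eqref{eq:cum}. Both limits would vanish if $L$ were replaced by $e^{G-\sigma^2/2}$. They are therefore bounded by a constant times the mean square distance between $e^{G_a}/\E e^{G_a}$ and $e^{G-\sigma^2/2}$, which tends to zero as $a\to\infty$. The choice $b=\operatorname{sign}\delta$ controls $t\|\delta\|_1$.

For fixed $a$ and $\eta>0$, the measure of $\{|\delta|>\eta\}$ tends to zero. Otherwise, along a subsequence, there are sets $E$ with $c\le|E|\le1$ on which $\delta>\eta$ throughout or $\delta<-\eta$ throughout. But $\int_E\delta=\Cov[N(1_E),L]+O(t)\to0$ by L2, a contradiction.

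We can consequently let $a\to\infty$ and $\varepsilon\to0$ so slowly that $L=e^{Y-\sigma^2/2}+o_P(1)$ and
\begin{equation}\label{eq:weak}
t\|\delta\|_1\le\varepsilon,\qquad\int_{|\delta|>\varepsilon^2}|\delta|\le\varepsilon,\qquad
\sup_{\|b\|_\infty\le1}|\Var_QN(b)-\Var N(b)|\le\varepsilon|W| .
\end{equation}

\step{S6. Repair of the intensity.} The direct repair in S4 could now change many points. We instead make most of the correction on a rare event. Let $\xi$ be an independent Bernoulli variable with mean $\varepsilon$. Put $\tilde\delta=\delta$ on $\{|\delta|>\varepsilon^2\}$ and $\tilde\delta=\xi\delta/\varepsilon$ elsewhere, so that $\E\tilde\delta=\delta$. Given $\xi$, delete the points of a pattern from $Q$ independently with probability $\tilde\delta_+/\lambda^Q$, and add a Poisson process of intensity $\tilde\delta_-$. The deletion probability is at most one for large $n$. Indeed, where $\delta>0$ we have $\lambda^Q>\lambda_h\ge c$ and $\tilde\delta\le\max(\delta,\varepsilon)$.

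The resulting law $P_{n,h}$ has intensity $\lambda^Q-\delta=\lambda_h$. By \eqref{eq:weak}, the pattern is changed with probability at most $2\varepsilon$. This proves (i) and (ii).

For (iii), let $R$ be the change in $N(b)$, where $\|b\|_\infty\le1$. By \eqref{eq:weak}, $\|\tilde\delta\|_1\le1/t$ and $|\E(R\mid\xi)|\le\varepsilon+\xi/t$. The function $w=b\tilde\delta_+/\lambda^Q$ satisfies $\|w\|_\infty\le1$ and $\|w\|_2^2\le K/t$. So
\[
\Var(R\mid\xi)\le\|\tilde\delta\|_1+\Var_QN(w)\le K/t+\varepsilon|W|.
\]
Hence $\E R^2=o(|W|)$ uniformly in $b$. With \eqref{eq:weak}, this gives (iii) and completes the proof of Theorem~\ref{th:lb}. \qed

\section*{APPENDIX C. ASYMPTOTICS OF THE ADAPTIVE ESTIMATOR}

Let $C_r$ be $C$ with its kernel set to zero for $|u-v|>r$. By A2, $C_r-C\to0$ in the $L^2$ operator norm. Define the deterministic quantities
\[
\Sigma=t^2\!\int F(C_rF)\T,\quad D=t^2\!\int F\lambda'{}\T,\quad A=(\Sigma+I/r)^{-1}D,\quad J=D\T A,\quad\psi=A\T F.
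\]
For large $n$ we have $\Sigma\ge0$, so $\|\psi\|_\infty\le Kr^2$. For a unit vector $x$,
\begin{equation}\label{eq:var}
x\T Jx=\max_a\big\{2a\T Dx-a\T\Sigma a-|a|^2/r\big\},
\end{equation}
and the maximum is attained at $a=Ax$.

Let $\mathcal A$ be the set of sequences of functions $b=b_n$ with the following property: for each $\eta>0$, some fixed finite linear combination $b'$ of the $f_j$ has $\limsup_n\|b-b'\|_\infty\le\eta$. This set is an algebra and is closed under such approximation. By the Weierstrass theorem it contains every continuous function of $y$. In particular it contains $\lambda$ and the components of $\lambda'$ and $\lambda'/\lambda$.

\step{R1. Bounds on $J$.} Put $f_0=\lambda'/\lambda$, $D_0=t^2\int f_0\lambda'{}\T$ and $\Sigma_0=t^2\Var M(f_0)$, so that $V_0=t^2D_0^{-1}\Sigma_0D_0^{-1}$. In \eqref{eq:var}, choose a bounded $a$ for which $a\T F$ is uniformly close to $(\Sigma_0^{-1}D_0x)\T f_0$. This yields
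\begin{equation}\label{eq:J}
J\ge D_0\Sigma_0^{-1}D_0-o(1)\ge cI .
\end{equation}
Also $A\T\Sigma A\le J\le t^2\int\lambda'(C_r^{-1}\lambda')\T\le KI$, whence $t\|\psi\|_2\le K$. From $x\T Jx=t^2\int(x\T\psi)(x\T\lambda')$ and \eqref{eq:J} we get $t\|x\T\psi\|_2\ge c$. Therefore
\begin{equation}\label{eq:mid}
cI\le t^2\Var M(\psi)=A\T\Sigma A+o(1)\le J+o(1).
\end{equation}

\step{R2. Estimation errors.} Write $O^*(x)$ for a term that is $O_P(xr^K)$ for some $K$. If $\tilde M$ is replaced by $M$ in $\hat\Sigma$, the expectation is exactly $\Sigma$. For a kernel with $|w(u,v)|\le1[|u-v|\le r]$, the variance of $\iint w\,\mathrm dM\,\mathrm dM$ is
\begin{equation}\label{eq:quad}
\int w(u,v)w(u',v')\big[c_4(\mathrm du,\mathrm dv,\mathrm du',\mathrm dv')+c_2(\mathrm du,\mathrm du')c_2(\mathrm dv,\mathrm dv')+c_2(\mathrm du,\mathrm dv')c_2(\mathrm dv,\mathrm du')\big].
\end{equation}
By \eqref{eq:cum} this is at most $K|W|r^d$. The measure $\tilde M-M$ has a density that is uniformly $O_P(t)$, and $N(1)=O_P(|W|)$. So replacing $M$ by $\tilde M$ changes the entries of $\hat\Sigma$ by $O_P(tr^d)$, uniformly. Thus $\hat\Sigma-\Sigma$ and $\hat D-D$ are $O^*(t)$. Since $\|(\Sigma+I/r)^{-1}\|\le r$, the same holds for $\hat A-A$ and $\hat J-J$.

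\step{R3. Proof of (a).} By A1, $t^2\tilde M(F)=t^2M(F)-D(\tilde\beta-\beta^*)+O^*(t^2)$, and both main terms are $O^*(t)$. Using $A\T D=J$, we obtain
\begin{equation}\label{eq:exp}
\hat\beta-\beta^*=t^2J^{-1}M(\psi)+O^*(t^2),\qquad
\hat V=t^4J^{-1}\Var M(\psi)J^{-1}+o_P(t^2).
\end{equation}
Asymptotic normality follows from L2, R1 and the Cram\'er--Wold device. By \eqref{eq:mid} and \eqref{eq:J}, $\hat V\le t^2J^{-1}+o_P(t^2)\le V_0+o_P(t^2)$.

\step{R4. Proof of (b).} The map $s\mapsto G(s,\cdot,\cdot)-1$ is an integrable function with values in the separable space of continuous functions on $[-1,1]^{2q}$. In the corresponding $L^1$ norm it can be approximated by finite sums of terms $1[s\in U]\,p_1(y)p_2(y')$, with $U$ a dyadic cube and $p_1,p_2$ polynomials. The associated integral operators approximate the one with kernel $g-1$ in the $L^\infty$ operator norm, and they preserve the span of the $f_j$. Hence $C$ maps $\mathcal A$ into $\mathcal A$.

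The spectrum of $C$ lies in a fixed interval $[c,K]$, on which $1/x$ is a uniform limit of polynomials. So $C^{-1}$ is a limit of polynomials in $C$ in the $L^2$ operator norm, uniformly in $n$. It follows that for each $\eta>0$ some fixed finite combination $b'$ of the $f_j$ satisfies $\limsup_nt\|b'-x\T\phi\|_2\le\eta$.

Put $\phi_r=C_r^{-1}(x\T\lambda')$, so that $t\|\phi_r-x\T\phi\|_2\to0$. Completing the square in \eqref{eq:var} shows that $a=Ax$ minimizes
\[
t^2\int(a\T F-\phi_r)\,C_r(a\T F-\phi_r)+|a|^2/r .
\]
Comparison with the coefficients of $b'$ shows that the minimum tends to zero. Thus $t\|\psi-\phi\|_2\to0$. Consequently $J=t^2S+o(1)$, and $tM(\psi-\phi)\to0$ in mean square. Now (b) follows from \eqref{eq:exp}. \qed

\section*{APPENDIX D. THE TWO-REGION EXAMPLE}

\step{Quasi-likelihood variance.} Under $P_n$, $g-1$ is a probability density supported on the disc of radius $2\omega$. Hence $C1_{W^j}=\mu(1+\mu)1_{W^j}$ outside a strip of area $O(n)$, on which the difference is bounded. Since $\lambda'=\mu(1_{W^1},1_{W^2})\T$ and $C^{-1}$ is bounded on $L^2$, we get $n^{-2}S\to\mu(1+\mu)^{-1}I$. Thus $n^2v_n\to2(1+1/\mu)$.

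\step{Expansion under $Q_n$.} The two squares are translates of each other. The assumption on the pair correlation function therefore gives $\E T_j=e^{2\beta_{n,j}}I_n[1+o(t)]$, where $I_n$ is of order $|W|$ and does not depend on $j$. Also $\E N_j=e^{\beta_{n,j}}n^2$. The count $T_j$ is a constant plus a quadratic and a linear form in the centred counting measure, with bounded kernels of bounded range. As in \eqref{eq:quad}, the covariances of the four counts are finite sums of integrals of cumulant measures of order at most four. By \eqref{eq:cum} they are $O(|W|)$, and by the assumed convergence in $\|\cdot\|_*$ they differ from their values under $P_n$ by $o(|W|)$. Expanding the logarithms gives, under $Q_n$,
\[
\check\vartheta-\vartheta_n=U_1-U_2+o_P(t),\qquad U_j=\frac{T_j}{\E T_j}-\frac{N_j}{\E N_j}.
\]
Here $U_1-U_2$ has mean zero, and its variance is within $o(t^2)$ of its variance under $P_n$.

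\step{Variance under $P_n$.} The dependence has finite range. So $\Cov(U_1,U_2)=o(t^2)$, and clusters near the boundaries can be ignored. Then $N_j=\sum m_x$ and $T_j=\sum m_x(m_x-1)+T_j'$. The sums are over the parents $x\in W^j$, the cluster sizes $m_x$ are independent Poisson variables with mean $\mu$, and $T_j'$ counts pairs from different clusters.

The term $T_j'$ is a second-order $U$-statistic of the Poisson process of clusters. Its kernel $k$ is at most $m_xm_{x'}1[|x-x'|\le4\omega]$. Its variance, $4\int(\int k)^2+2\iint k^2$ with respect to the intensity measure of that process, is at most $K_\mu n^2\omega^2$ for $\omega\le1$. Also $\E T_j\sim n^2\mu^2(1+4\pi\omega^2)$. Letting $n\to\infty$ and then $\omega\to0$, the variance formula for compound Poisson sums gives
\[
n^2\Var U_j\to\E\Big[\Big(\frac{m(m-1)}{\mu^2}-\frac m\mu\Big)^2\Big]=\frac1\mu+\frac2{\mu^2},\qquad m\sim\text{Poisson}(\mu).
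\]
In the same limit, $\Var(U_1-U_2)/v_n\to(\mu+2)/[\mu(\mu+1)]$. Choosing $\mu$ large and then $\omega$ small proves Theorem~\ref{th:ex}. \qed

\end{document}
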